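# WAVELET THRESHOLDING FOR NON-GAUSSIAN NOISE: A SHORT PROOF

Claude

*Autonomous unpublished manuscript*

Averkamp and Houdré showed that, for symmetric noise with sufficiently many moments, the minimax risk of soft thresholding over a Besov ball is asymptotically no larger than for Gaussian noise. This theorem is derived here from the ordinary central limit theorem and a fourth moment bound. The proof uses no truncation of the noise, no exponential inequality and no large deviation estimate. It also removes the symmetry assumption, lowers the number of moments to four and shows that the ratio of the two risks converges to one. Their result on median filtering follows from the same bound.

*AMS 2000 subject classifications.* Primary 62G07, 62C20; secondary 60F05.

*Key words and phrases.* Wavelets, soft thresholding, minimax risk, central limit theorem.

**1. Introduction.** We work in the regression model of [2]. One observes

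$$
X_i=f_i+\frac{e_i}{\sqrt n},\qquad i=1,\dots,n,\quad n=2^h, \tag{1.1}
$$

where $f=(f_i)$ is unknown and the $e_i$ are i.i.d. Let $W_n=(c_{j,k,i})$ be the orthogonal discrete wavelet transform given by a bounded, compactly supported wavelet and scaling function, adapted to the interval. With $\theta=W_nf$, the transformed data are

$$
w_{j,k}=\theta_{j,k}+\frac{z_{j,k}}{\sqrt n},\qquad z_{j,k}=\sum_i c_{j,k,i}e_i . \tag{1.2}
$$

The coarsest level $j_0$ is fixed, and each level $j_0\le j<h$ has $2^j$ coefficients. We label the $2^{j_0}$ scaling coefficients as level $j_0-1$. The signal ranges over the Besov ball $\Theta_n$ defined by

$$
\|\theta_{j_0-1,\cdot}\|_p+\Bigg(\sum_{j\ge j_0}\big(2^{js}\|\theta_{j,\cdot}\|_p\big)^q\Bigg)^{1/q}\le A,\qquad s:=m+\frac12-\frac1p . \tag{1.3}
$$

Throughout, $A>0$, $1\le p,q\le\infty$ and $m>1/p$, with the usual reading of infinite exponents.

Besides orthogonality, the only property of $W_n$ that is needed is

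$$
\max_{k,i}|c_{j,k,i}|\le C_0\,2^{(j-h)/2}. \tag{1.4}
$$

It holds because $c_{j,k,i}=\langle\psi_{j,k},\phi_{h,i}\rangle$, where $\|\psi_{j,k}\|_\infty=O(2^{j/2})$ and $\|\phi_{h,i}\|_1=O(2^{-h/2})$. For the scaling coefficients, replace $\psi_{j,k}$ by $\phi_{j_0,k}$.

For Gaussian noise, Donoho and Johnstone [9] showed that soft thresholding with level-dependent thresholds attains the minimax rate $n^{-2m/(2m+1)}$. Delyon and Juditsky [7] obtained this rate for more general noise. Neumann and Spokoiny [12] recovered the Gaussian risk itself when all moments are finite and the density is regular. (See [2] for an account of these results and [1] for the oracle setting.) Averkamp and Houdré [2] then reached the Gaussian risk with finitely many moments, always more than six, and symmetric noise. They compare the two risks coefficient by coefficient, with a *relative* error that is uniform over thresholds up to order $\sqrt{\log n}$ standard deviations. This requires truncation, Kolmogorov's exponential inequality, a moderate deviation theorem and a case analysis in the threshold and the signal.

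The proof below needs only an *additive* comparison. Put

$$
N:=n^{1/(2m+1)},
$$

so that the Gaussian risk is of order $N/n$. On the levels with $2^j\ge KN$, thresholds that grow geometrically in $j$ cost a fraction $O(K^{-\delta})$ of this amount, for some $\delta>0$ and for any noise with four moments. Only $O(N)$ coefficients remain, so an error $o(1/n)$ on each is harmless. The central limit theorem gives exactly this.

The ingredients are classical. The dominant role of the levels with $2^j\approx N$ is familiar from [9]. The closest precedent in method is the work of Donoho, Johnstone, Kerkyacharian and Picard [10], who used Gaussian approximation in the Mallows metric to obtain exact rates in density estimation. The central limit theorem in that metric goes back to Mallows [11]; see also [3]. The point of the present note is that, with the thresholds of Lemma 2.3, this qualitative theorem already yields the asymptotic equality of the risks.

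Section 2 contains the theorem and two lemmas, which are combined in the Appendix. Section 3 treats median filtering, and Section 4 records two extensions. Neither of these last two sections is used in the proof of the theorem.

**2. Moment conditions.** For $\lambda\ge0$, let $T_\lambda(x):=(|x|-\lambda)_+\operatorname{sgn}(x)$. This map is nondecreasing and 1-Lipschitz. Define

$$
R_n:=\inf_{(\lambda_{j,k})}\ \sup_{\theta\in\Theta_n}E\sum_{j,k}\big(T_{\lambda_{j,k}}(w_{j,k})-\theta_{j,k}\big)^2,
$$

and let $R_n^\Phi$ be the same quantity for standard normal $e_i$. By continuity, allowing zero thresholds does not affect the infimum. Nothing below changes if the scaling coefficients are left out of the sum.

THEOREM 2.1. *In the model* (1.1)–(1.3), *let the $e_i$ have mean zero, variance one and a finite fourth moment. Then*

$$
\lim_{n\to\infty}\frac{R_n^\Phi}{R_n}=1 .
$$

Theorem 2.1 of [2] asserts that $\liminf R_n^\Phi/R_n\ge1$ when the $e_i$ are symmetric, have variance one and have a finite moment of order $L$, where

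$$
L>\frac{6(2m+1)}{2m}\quad\text{if }p\ge2,\qquad L>\frac{6s(2m+1)}{s(2m+1)-m}\quad\text{if }1\le p\le2 .
$$

Both bounds exceed six, so that theorem is contained in the one above.

We first rescale the problem. For a square integrable random variable $Z$, write

$$
\rho_Z(\lambda,u):=\|T_\lambda(u+Z)-u\|_{L^2}.
$$

Let $U_n:=\sqrt n\,\Theta_n$. Since $T_{c\lambda}(cx)=cT_\lambda(x)$ for $c>0$,

$$
nR_n=\inf_{(\lambda_{j,k})}\ \sup_{u\in U_n}\sum_{j,k}\rho_{z_{j,k}}(\lambda_{j,k},u_{j,k})^2 . \tag{2.1}
$$

The same formula gives $nR_n^\Phi$, with every $z_{j,k}$ replaced by a standard normal variable $g$. Only the marginal laws of the $z_{j,k}$ enter (2.1). From now on, $n$ is so large that $2^{j_0}\le N<n$.

The first lemma handles the coarse levels. It rests on two textbook results ([4], Theorems 27.2 and 25.6).

- *Lindeberg's theorem.* Suppose that, for each $n$, the $Y_{n,i}$ are independent and centered with $\sum_iEY_{n,i}^2=1$, and that $\sum_iEY_{n,i}^2\mathbf 1_{\{|Y_{n,i}|>\eta\}}\to0$ for every $\eta>0$. Then $\sum_iY_{n,i}$ converges in law to $g$.
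- *Skorokhod's theorem.* A sequence of real random variables that converges in law can be realized, together with its limit, on one probability space so that it converges almost surely.

LEMMA 2.2. *Let the $e_i$ be i.i.d. with mean zero and variance one. Let $\xi_n=\sum_ic_{n,i}e_i$, where $\sum_ic_{n,i}^2=1$ and $\max_i|c_{n,i}|\to0$. Then*

$$
\sup_{\lambda\ge0,\ u\in\mathbb R}|\rho_{\xi_n}(\lambda,u)-\rho_g(\lambda,u)|\longrightarrow0 .
$$

PROOF. The Lindeberg sum is at most $Ee_1^2\mathbf 1_{\{|e_1|\max_i|c_{n,i}|>\eta\}}$, which tends to zero. Hence $\xi_n\to g$ in law. Since $\rho_Z$ depends only on the law of $Z$, we may assume that $\xi_n\to g$ almost surely. Fatou's lemma gives $\liminf E(\xi_n+g)^2\ge4$, so

$$
E(\xi_n-g)^2=4-E(\xi_n+g)^2\longrightarrow0 .
$$

As $T_\lambda$ is 1-Lipschitz, $|\rho_{\xi_n}(\lambda,u)-\rho_g(\lambda,u)|\le\|\xi_n-g\|_{L^2}$ for all $\lambda$ and $u$. $\square$

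The second lemma handles the fine levels. Set

$$
r:=\min(p,2),\qquad \nu:=m+\frac12,\qquad a:=\frac{r\nu}{4-r},\qquad t_j:=\frac{2^j}{N}.
$$

Then

$$
\delta:=2a-1=\frac{2r(m+1)-4}{4-r}>0 .
$$

This is clear if $r=2$. If $r=p$, it follows from $pm>1$ and $p\ge1$.

LEMMA 2.3. *Let $Z_{j,k}$ be any random variables with $EZ_{j,k}^4\le M$. Then, for all $K\ge1$ and $u\in U_n$,*

$$
\sum_{j:\,t_j\ge K}\ \sum_k\rho_{Z_{j,k}}(t_j^a,u_{j,k})^2\le CNK^{-\delta},\qquad C:=\frac{4A^r+M/8}{1-2^{-\delta}} .
$$

PROOF. Let $v\ge0$ and $|y|\le\lambda$. By monotonicity, $T_\lambda(v+y)$ lies between $T_\lambda(v-\lambda)\ge(v-2\lambda)_+$ and $T_\lambda(v+\lambda)=v$. It is therefore within $\min(|v|,2\lambda)$ of $v$, and by symmetry the same is true for $v<0$. Given any real $x$, take for $y$ the point of $[-\lambda,\lambda]$ nearest to $x$. The Lipschitz property gives

$$
|T_\lambda(v+x)-v|\le\min(|v|,2\lambda)+(|x|-\lambda)_+ . \tag{2.2}
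$$

(This is a pointwise relative of the risk bounds in [8].) For $\lambda>0$ we have $\min(|v|,2\lambda)^2\le2|v|^r\lambda^{2-r}$ and $(|x|-\lambda)_+\le x^2/(4\lambda)$. Squaring (2.2) and taking expectations thus yields

$$
\rho_{Z_{j,k}}(\lambda,v)^2\le4|v|^r\lambda^{2-r}+\frac{M}{8\lambda^2}. \tag{2.3}
$$

Next, $r\le p$, $s+1/p=\nu$ and $\sqrt n=N^\nu$. So Jensen's inequality and (1.3) give, for $j\ge j_0$,

$$
\Big(2^{-j}\sum_k|u_{j,k}|^r\Big)^{1/r}\le2^{-j/p}\|u_{j,\cdot}\|_p\le A\sqrt n\,2^{-j\nu}=At_j^{-\nu}. \tag{2.4}
$$

Take $\lambda=t_j^a$ in (2.3), and note that $a(2-r)-r\nu=-2a$. Level $j$ then contributes at most

$$
2^j\Big(4A^r\,t_j^{a(2-r)-r\nu}+\frac M8\,t_j^{-2a}\Big)=\Big(4A^r+\frac M8\Big)Nt_j^{-\delta}.
$$

Summing this geometric series over $t_j\ge K$ proves the lemma. $\square$

The hypothesis of Lemma 2.3 is checked by the usual expansion, which also appears in [2], Lemma A.1. If the $\xi_i$ are independent and centered with $E\xi_i^4\le\mu$, and if $\sum_ic_i^2\le1$, then

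$$
E\Big(\sum_ic_i\xi_i\Big)^4=\sum_ic_i^4E\xi_i^4+3\sum_{i\ne i'}c_i^2c_{i'}^2E\xi_i^2E\xi_{i'}^2\le3\mu . \tag{2.5}
$$

REMARK 2.4. The thresholds $t_j^a$ are much larger than those customary for Gaussian noise, which are of order $\sqrt{\log t_j}$. The Besov constraint makes the signal decay geometrically across levels, so the extra bias is affordable. In return, polynomial tail bounds on the noise suffice.

**3. Heavy tails and median filtering.** Lemma 2.3 assumes neither independence nor approximate normality. It therefore also gives the second theorem of Averkamp and Houdré ([2], Theorem 3.2), here with an explicit filter length. For an adaptive procedure based on medians of growing bins, see [5].

Fix an integer $l\ge0$. Let $I_i:=\{i-l,\dots,i+l\}$, shifted near the endpoints so as to lie in $\{1,\dots,n\}$. The filtered data are $Y_i:=\operatorname{med}(X_v:v\in I_i)$.

THEOREM 3.1. *Let the $e_i$ be i.i.d. and symmetric, with $E|e_1|^\gamma<\infty$ for some $\gamma>0$. Let $(l+1)\gamma>4$ and $B>0$. Put $\lambda_j:=0$ if $t_j<1$ and $\lambda_j:=t_j^a/\sqrt n$ otherwise. Then*

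$$
E\sum_{j,k}\big(T_{\lambda_j}((W_nY)_{j,k})-\theta_{j,k}\big)^2=O(n^{-2m/(2m+1)}),
$$

*uniformly over the signals with $\theta\in\Theta_n$ and $\sum_i(f_i-f_{i-1})^2\le B/n$.*

PROOF. As in [2], write $Y_i=f_i+\tilde e_i/\sqrt n+b_i$, where $\tilde e_i:=\operatorname{med}(e_v:v\in I_i)$. The median is 1-Lipschitz for the maximum norm, so $|b_i|\le\max_{v\in I_i}|f_v-f_i|$. Each index lies in at most $D:=4l+1$ windows. By the Cauchy–Schwarz inequality, $\sum_ib_i^2\le2lDB/n$.

The $\tilde e_i$ are symmetric and identically distributed. If $|\tilde e_i|>x$, then at least $l+1$ of the variables in the window exceed $x$ in absolute value. Hence $P(|\tilde e_i|>x)=O(x^{-(l+1)\gamma})$, and $\mu:=E\tilde e_1^4$ is finite.

Distinct indices that are congruent modulo $D$ have disjoint windows. Apply (2.5) within each residue class and add the results by Minkowski's inequality. This shows that $\tilde z:=W_n\tilde e$ satisfies $E\tilde z_{j,k}^4\le M:=3D^4\mu$.

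There are fewer than $2N$ coefficients with $t_j<1$, and each has $\rho_{\tilde z_{j,k}}(0,\cdot)^2\le\sqrt M$. Lemma 2.3 with $K=1$ covers the others. Since $T_\lambda$ is 1-Lipschitz and $W_n$ is orthogonal, the risk is at most

$$
\frac{4lDB}{n}+\frac{2(2\sqrt M+C)N}{n}=O(N/n).\qquad\square
$$

**4. Concluding remarks on the noise.** The proof in the Appendix extends in two directions.

REMARK 4.1 (Fewer moments). The fourth moment is used only on the fine levels.

If $p\ge2$, a finite variance suffices for Theorem 2.1. For each $n$, choose the fine thresholds so large that $\sum E(|z_{j,k}|-\lambda_{j,k})_+^2\le1$. By (2.2) and (2.4), the fine levels then contribute $O(NK^{-2m})+2$.

If $1\le p<2$, a moment of any order $L>2m/s$ suffices; here $2<2m/s<4$. The Marcinkiewicz–Zygmund inequality ([6], Section 10.3) states that $E|\sum Y_i|^L\le B_LE(\sum Y_i^2)^{L/2}$ for independent centered $Y_i$. With Jensen's inequality it gives $E|z_{j,k}|^L\le B_LE|e_1|^L$. In the proof of Lemma 2.3, use $(|x|-\lambda)_+^2\le|x|^L\lambda^{2-L}$ and take $a=p\nu/(L-p)$. Level $j$ contributes $O(Nt_j^{1-a(L-2)})$, and this exponent is negative exactly when $L>2m/s$. We do not claim that this condition is necessary.

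REMARK 4.2 (Unequal laws). It is noted in [2] that identical distributions are not needed. Let the $e_i$ be independent and centered, with $Ee_i^2\le1$ and $\sup_iEe_i^4<\infty$. We show that $\liminf R_n^\Phi/R_n\ge1$ still holds.

Lemma 2.2 remains true with $\sigma_ng$ in place of $g$, where $\sigma_n^2=E\xi_n^2$. Indeed, along any subsequence on which $\sigma_n\to\sigma$, we have $\xi_n\to\sigma g$ in law. This is trivial if $\sigma=0$. Otherwise Lindeberg's condition follows from $\sum_ic_{n,i}^4Ee_i^4\to0$. The same Fatou argument then applies. Moreover,

$$
T_{\sigma\lambda}(u+\sigma x)-u=\operatorname{med}\big(\sigma(x-\lambda),\,-u,\,\sigma(x+\lambda)\big).
$$

The absolute value of this median is nondecreasing in $\sigma\ge0$, because it exceeds $t>0$ exactly when two entries exceed $t$ or two lie below $-t$. Thus $\rho_{\sigma g}(\sigma\lambda,u)\le\rho_g(\lambda,u)$ for $0\le\sigma\le1$. So (A.1) below holds with the coarse thresholds $\tilde\lambda_{j,k}=\|z_{j,k}\|_{L^2}\lambda_{j,k}$, and together with (A.3) it proves the claim.

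## APPENDIX

PROOF OF THEOREM 2.1. Fix $K\ge1$ and let $I:=\{(j,k):2^j<KN\}$. This set has fewer than $2KN$ elements. By (1.4), $|c_{j,k,i}|\le C_0\sqrt{KN/n}\to0$ uniformly on $I$. Lemma 2.2, applied for each $n$ to an index attaining the maximum below, shows that

$$
\varepsilon_n:=\max_{(j,k)\in I}\ \sup_{\lambda,v}|\rho_{z_{j,k}}(\lambda,v)-\rho_g(\lambda,v)|\longrightarrow0 .
$$

By (2.5), Lemma 2.3 applies with $M=3Ee_1^4$, both to the $z_{j,k}$ and to $g$.

Given any thresholds $(\lambda_{j,k})$, put $\tilde\lambda_{j,k}:=\lambda_{j,k}$ on $I$ and $\tilde\lambda_{j,k}:=t_j^a$ off $I$. For every $u\in U_n$, the triangle inequality in $\ell^2$ and Lemma 2.3 give

$$
\Big(\sum_{j,k}\rho_{z_{j,k}}(\tilde\lambda_{j,k},u_{j,k})^2\Big)^{1/2}\le\Big(\sum_{j,k}\rho_g(\lambda_{j,k},u_{j,k})^2\Big)^{1/2}+\varepsilon_n\sqrt{2KN}+\sqrt{CNK^{-\delta}} . \tag{A.1}
$$

Take the supremum over $u$ and then the infimum over $(\lambda_{j,k})$. Do the same with the roles of $z_{j,k}$ and $g$ exchanged. In view of (2.1),

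$$
\Big|\sqrt{nR_n/N}-\sqrt{nR_n^\Phi/N}\Big|\le\varepsilon_n\sqrt{2K}+\sqrt{CK^{-\delta}} .
$$

Letting $n\to\infty$ and then $K\to\infty$, we obtain

$$
\sqrt{nR_n/N}-\sqrt{nR_n^\Phi/N}\longrightarrow0 . \tag{A.2}
$$

It remains to bound $nR_n^\Phi/N$ from below. We use a signal that is constant on one level, as in [2], Remark 2.6. Choose $J$ with $N/2<2^J\le N$, so that $j_0\le J<h$. Let $u_{J,k}=A$ for all $k$, and let $u$ vanish on the other levels. The Besov norm of $u/\sqrt n$ is $At_J^\nu\le A$, so $u\in U_n$. On the event $\{g\le-A\}$ we have $T_\lambda(A+g)\le0$, whatever $\lambda$ is. Hence $\rho_g(\lambda,A)^2\ge A^2P(g\le-A)$, and

$$
nR_n^\Phi/N\ge\tfrac12A^2P(g\le-A)>0 . \tag{A.3}
$$

Dividing (A.2) by $\sqrt{nR_n^\Phi/N}$ gives $R_n/R_n^\Phi\to1$. $\square$
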